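\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Qb}{\overline Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Non linear superalgebras attached to quasi-exactly solvable
operators in several variables: the complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brihaye and Nuyts attached two families of non linear superalgebras to the
operators preserving a pair of polynomial spaces in $V$ variables whose degrees
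differ by $\Delta$. They used an ansatz with $\Delta+1$ coefficients for the
anticommutator $\{Q,\Qb\}$ and left open the case of Casimir dependent
coefficients. We solve the Jacobi identities without any ansatz, for all $V$ and
$\Delta$ and for all covariant quadratic relations among the $Q$'s and among the
$\Qb$'s. The first family has exactly $\binom{V+\Delta}{\Delta}$ parameters, the
second has infinitely many, and the remaining ones are linear. We give explicit
bases and prove that normal ordering is unique. The first family is also
determined when the odd generators belong to an arbitrary finite dimensional
irreducible representation of $gl(V+1)$.
\end{abstract}

\section{Introduction}

A differential operator is quasi-exactly solvable when it leaves an explicit
finite dimensional space of functions invariant \cite{tur}. The basic example is
the space $P(N,V)$ of polynomials of degree at most $N$ in $V$ variables, with
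hidden symmetry $gl(V+1)$. Systems with two components in one variable lead to
$osp(2,2)$ \cite{st} and to non linear superalgebras \cite{bk}.

Brihaye and Nuyts \cite{bn} treated $P(N-\Delta,V)\oplus P(N,V)$. Their algebras
contain $gl(V+1)$ and odd generators $Q,\Qb$, symmetric in $\Delta$ indices. They
take $\{Q,\Qb\}$ to be a combination of $\Delta+1$ particular tensors with
arbitrary numerical coefficients, and they set one Young component of $\{Q,Q\}$
to zero. Their main result \cite[Proposition 2]{bn} is that the Jacobi identities
leave two families, $\mathcal A$ and $\mathcal B$. They also considered
coefficients depending on the Casimir operators, found one more solution by
examining $\Delta\le3$, and left the general case open.

The later classification results that we know concern $\Delta=1$ or linear
anticommutators. Jarvis and Rudolph \cite{jr} listed possible couplings for general
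Young diagrams and gave oscillator realisations. For $\Delta=1$, the Jacobi
identities were solved in degrees two and three in \cite{jr,jry,j}. Etingof, Gan
and Ginzburg \cite{egg} solved in all degrees the problem with $\Delta=1$ and
commutators in place of anticommutators. Linear anticommutators with the
constraint of $\mathcal A$ give the Borcherds superalgebras studied in \cite{cp}.

Our purpose is to remove the ansatz. We allow $\{Q,\Qb\}$ to be any polynomial in
the generators of $gl(V+1)$, we allow any set of Young components of $QQ$ and of
$\Qb\,\Qb$ to vanish, and we treat commutators at the same time. Sect.~2
introduces the covariant tensors. In Sect.~3, associativity is reduced to a first
order differential equation. Sect.~4 states the classification, answers the
question of \cite{bn}, and extends the family $\mathcal A$ to all Young diagrams.
The proofs occupy Sects.~5 and~6.

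\section{Covariant tensors of $gl(V+1)$}

Let $V,\Delta\ge1$, and put $n=V+1$ and $\nu=n+\Delta$. We denote the basis of
$\C^n$ by $e_0,\dots,e_V$ and the dual basis by $e^a$. For a vector $v$ and a
covector $\xi$, $v\xi$ is the matrix $u\mapsto\xi(u)v$, and $e_{ab}=e_ae^b$. The
space $E=S^\Delta\C^n$ is spanned by the powers $v^\Delta$. It carries the
representations
\[
\rho(A)v^\Delta=\Delta\,v^{\Delta-1}Av,\qquad
\rho_k(A)=\rho(A)-k\tr A\qquad(k\in\C).
\]
Let $U$ be the enveloping algebra of $gl(n)$. The generators of \cite{bn} are
$J_a^b=-e_{ab}$. Weyl ordering $f\mapsto\widehat f$ is the equivariant linear
bijection from the polynomials in an $n\times n$ matrix $X$ onto $U$ which sends
$(-\tr AX)^m$ to the power $A^m\in U$. We write $\partial_A$ for the derivative in
the direction $A$, and $\one$ for the unit matrix.

A polynomial $K(X)$ with values in $\End E$ is \emph{covariant} if
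$K(gXg^{-1})=gK(X)g^{-1}$ for all $g\in GL(n)$. These polynomials form Kirillov's
family algebra $\cC$ \cite{kir}. Let $p_j=\tr X^j$, and let $t_i$ apply $X$ to the
$i$-th factor of $(\C^n)^{\otimes\Delta}$. By the first fundamental theorem of
invariant theory \cite{pro}, the covariants with values in
$\End((\C^n)^{\otimes\Delta})$ are generated by the $p_j$, the $t_i$ and the
permutations. Hence $\cC$ consists of the symmetric polynomials in
$t_1,\dots,t_\Delta$ with coefficients in $\C[p_1,p_2,\dots]$. It is commutative
and is generated by the $p_j$ and the $m_j=\Delta^{-1}\sum_it_i^j$. We have
\begin{equation}\label{mm}
m_ju^\Delta=u^{\Delta-1}X^ju,\qquad
(\Delta m_im_j-m_{i+j})u^\Delta=(\Delta-1)u^{\Delta-2}(X^iu)(X^ju).
\end{equation}

Write the adjugate matrix as $\adj(\zeta-X)=\sum_{j=0}^VM_j(X)\zeta^{V-j}$, so that
$M_0=\one$ and $M_1=X-p_1$. We shall use three series of elements of $\cC$:
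\begin{align}
W_d(X)\,v^\Delta&=(Xv)^dv^{\Delta-d}, &&0\le d\le\Delta,\label{W}\\
K_\mu(X)\,v^\Delta&=(M_{\mu_1}v)\cdots(M_{\mu_\Delta}v),
 &&V\ge\mu_1\ge\dots\ge\mu_\Delta\ge0,\label{Kmu}\\
\sum_{d\ge0}\zeta^dH_d(X)\,v^\Delta&=(\det G)\,(Gv)^\Delta,
 &&G=(\one-\zeta X)^{-1}.\label{H}
\end{align}
The $\widehat W_d$ are the tensors $W^{[B]}_{[A]}(d)$ of \cite{bn}. For $\Delta=1$,
(\ref{H}) is the generating function of \cite{egg}. We also put
$\widetilde X=X+p_1/\Delta$ and $\widetilde W_d=W_d(\widetilde X)$.

\section{Normal ordering rules}

We adjoin to $U$ generators $Q(w)$ and $\Qb(\phi)$, linear in $w\in E$ and
$\phi\in E^*$. Fix $k\in\C$, a sign $\epsilon$, and any polynomial $K(X)$ with
values in $\End E$. The relations are
\begin{gather}
[A,Q(w)]=Q(\rho_k(A)w),\qquad[A,\Qb(\phi)]=-\Qb(\phi\circ\rho_k(A))
\qquad(A\in gl(n)),\label{JQ}\\
\Qb(\phi)Q(w)+\epsilon\,Q(w)\Qb(\phi)=\widehat{\phi(Kw)} .\label{QQb}
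\end{gather}
The module $E\otimes E$ is the sum of the inequivalent irreducible modules
\[
R_q=\operatorname{span}\{(u\otimes v-v\otimes u)^q(v\otimes v)^{\Delta-q}\},
\qquad0\le q\le\Delta,
\]
where products are taken in $S\C^n\otimes S\C^n$. The Young diagram of $R_q$ is
$(2\Delta-q,q)$, and the exchange of the two factors acts on it by $(-1)^q$.
Likewise $E^*\otimes E^*=\bigoplus\overline R_q$. Let $R$ be any sum of modules
$R_q$, and $\overline R$ any sum of modules $\overline R_q$. With the notation
$Q(w\otimes w')=Q(w)Q(w')$, we impose
\begin{equation}\label{QQ}
Q(R)=0,\qquad\Qb(\overline R)=0 .
\end{equation}
The setting of \cite{bn} is $\epsilon=1$, $R=R_{2p}$ and $K=\sum\alpha_dW_d$, with
the same meaning of $k$.

We call the relations (\ref{JQ})--(\ref{QQ}) \emph{consistent} if normal ordering
is unique, that is, if multiplication maps
\[
T(E)/(R)\ \otimes\ U\ \otimes\ T(E^*)/(\overline R)
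\]
bijectively onto the algebra they define. Here $T$ denotes the tensor algebra.
The first half of the next proof is the standard argument for such triangular
decompositions; compare \cite{bb}. It shows that consistency is equivalent to the
Jacobi identities considered in \cite{bn}.

\begin{proposition}
Let $K\ne0$. The relations are consistent if and only if $K$ is covariant and,
for each $q$ occurring in $R$ or in $\overline R$, we have $\epsilon=(-1)^q$ and
\begin{equation}\label{pde}
\sum_{a,b}\partial_{e_{ba}}K\otimes\rho_k(e_{ab})=0\quad\text{on }R_q .
\end{equation}
\end{proposition}

\noindent\emph{Proof.}
Leave out (\ref{QQ}) at first. The other relations move the $Q$'s to the left and
the $\Qb$'s to the right, and order the $J$'s. This process terminates: compare
words by their number of letters $Q,\Qb$, then by length, then lexicographically.
The overlaps $JJJ$, $JJQ$ and $\Qb JJ$ give no condition. The overlap $\Qb JQ$
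forces a non zero element of $U$ to vanish unless $K$ is covariant. For covariant
$K$, the diamond lemma \cite{ber} therefore gives an algebra
$T(E)\otimes U\otimes T(E^*)$.

Let $r=\sum w_i\otimes w_i'\in R_q$ and $f_i=\phi(Kw_i)$. In this algebra,
\begin{equation}\label{jac}
[\Qb(\phi),Q(r)]=\sum_i\bigl(\widehat f_i\,Q(w_i')
 -\epsilon(-1)^qQ(w_i')\widehat f_i\,\bigr).
\end{equation}
This element lies in $E\otimes U$, so consistency forces it to vanish.
Conversely, if it vanishes for all $r\in R$, the right ideal
$(R)\otimes U\otimes T(E^*)$ is stable under left multiplication by every
generator. The same reasoning applies to $\overline R$, and the quotient by the
sum of the two ideals has the required form.

Identify $Q(w)\widehat f$ with $w\otimes f$, and put
$\Theta=-\sum\rho_k(e_{ab})\otimes\partial_{e_{ba}}$. The formula
\[
A^mQ(w)=\sum_j\binom mjQ(\rho_k(A)^jw)A^{m-j}
\]
shows that $\widehat f\,Q(w)$ corresponds to $e^\Theta(w\otimes f)$. Thus
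(\ref{jac}) corresponds to
\[
\bigl(e^\Theta-\epsilon(-1)^q\bigr)\sum_iw_i'\otimes f_i .
\]
Since $\Theta$ lowers degrees, the series $e^\Theta+1$ and $(e^\Theta-1)/\Theta$
are invertible. If $\epsilon\ne(-1)^q$, the condition is $(K\otimes1)R_q=0$, which
forces $K=0$ because $E$ is irreducible. If $\epsilon=(-1)^q$, the condition is
$\Theta\sum w_i'\otimes f_i=0$, which is (\ref{pde}).

Finally, give $E$ the symmetric form for which $\rho(A)^t=\rho(A^t)$. The
anti-isomorphism $A\mapsto A^t$, $Q(w)\leftrightarrow\Qb(w^t)$ shows that the
condition for $\overline R_q$ is the condition for $R_q$ applied to $K(X^t)^t$.
For diagonal $X$, the operator $K(X)$ is diagonal on monomials, as these have
distinct weights. By covariance and density, $K(X^t)^t=K(X)$ for all $X$.
\hfill$\Box$

\section{Abstract algebras}

Let $\cS_q(k)$ be the space of solutions $K\in\cC$ of (\ref{pde}). Put
\[
\cS_q=\cS_q(0),\qquad\cZ_q=\{K\in\cS_q:\partial_\one K=0\},
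\]
and
\[
L_q(X)=\rho(X)+\beta_q\tr X,\qquad\beta_q=\frac{q-(\Delta-q)^2}{\Delta}.
\]
For $V=1$ we write $X=y_0+\vec y\cdot\vec\sigma$ with the Pauli matrices, and put
$\mathcal DK=\sum_{i=1}^3(\partial K/\partial y_i)\rho(\sigma_i)$. Together with
Proposition~1, the following result lists all consistent relations.

\begin{proposition}
{\rm(a)} A basis of $\cS_q$ is given as follows.
\begin{enumerate}
\item For $q=0$: the $\binom{V+\Delta}{\Delta}$ tensors $K_\mu$.
\item For $0<q<\Delta$: the two tensors $1$ and $L_q$.
\item For $q=\Delta$ and $V\ge2$: the $H_d$ with $d\ge0$, and the
$\widetilde W_d$ with $2\le d\le\Delta$.
\item For $q=\Delta$ and $V=1$: the tensors
\[
\exp(y_0\mathcal D/\Delta)\bigl[(\vec y\cdot\vec y)^m\,
W_d(\vec y\cdot\vec\sigma)\bigr],\qquad m\ge0,\quad0\le d\le\Delta .
\]
\end{enumerate}
{\rm(b)} If $q\ne q'$, then $\cS_q\cap\cS_{q'}=\C$.

\noindent{\rm(c)} If $nk\ne\Delta$, then
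\[
\cS_q(k)=\Bigl\{K\Bigl(X+\frac{k\tr X}{\Delta-nk}\Bigr):K\in\cS_q\Bigr\}.
\]
{\rm(d)} If $nk=\Delta$, then $\cS_q(k)=\C[\tr X]\otimes\cZ_q$. In the four cases
of {\rm(a)}:
\begin{enumerate}
\item $\cZ_0$ is the space of highest vectors of the $sl(2)$-module
$S^\Delta(S^V\C^2)\simeq\cS_0$.
\item $\cZ_q=\cS_q$ if $\Delta+n\beta_q=0$, and $\cZ_q=\C$ otherwise.
\item $\cZ_\Delta$ is spanned by $1$ and, if $\Delta\ge2$, by
$2\nu H_2-\Delta^2(\nu+1)\widetilde W_2$.
\item $\cZ_\Delta$ has a basis with one element in each even degree if $\Delta$ is
even, and one element in each even degree less than $\Delta$ if $\Delta$ is odd.
\end{enumerate}
\end{proposition}

The value $k=\Delta/n$ is the degenerate one at which the first Casimir operator
commutes with $Q$ and $\Qb$. In the following discussion we take $nk\ne\Delta$. By
(c), the value of $k$ is then only a normalisation of the $J$'s. By (b), a non
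constant $K$ allows at most one vanishing component, the same for $Q$ and $\Qb$.

\begin{description}
\item[Case 1. The algebras of type $\mathcal A$.]
For $q=0$ and $k=\Delta$, the substitution in (c) turns $M_1$ into $X$. The family
$\mathcal A$ of \cite{bn} is therefore spanned by the $\Delta+1$ tensors with
$\mu_1\le1$. It is complete only for $V=1$. In general there is one parameter for
each partition in a $\Delta\times V$ rectangle, and the degree reaches $V\Delta$.
For $V=\Delta=3$, this gives $20$ parameters instead of $4$.

For $\Delta=1$ the solutions are $M_0,\dots,M_V$. Those of degree at most three
are in \cite{jry,j}. The absence of quartic solutions, stated in \cite{j}, holds
only for $n\le4$.

\item[Case 2. The linear algebras.]
Each intermediate diagram admits a linear solution; for $k=-\beta_q$ it is $W_1$.
The exclusion of these diagrams in \cite{bn} thus requires some $\alpha_d\ne0$
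with $d\ge2$. Proposition~2 extends that exclusion to every non linear $K$.

\item[Cases 3 and 4. The algebras of type $\mathcal B$.]
For $q=\Delta$ and $k=-1$, the substitution in (c) turns $\widetilde W_d$ into
$W_d$. For even $\Delta$ these tensors give the family $\mathcal B$ of \cite{bn}.
There are further solutions in all degrees $d\ge2$. For odd $\Delta$, the relation
(\ref{QQb}) is a commutator, and $\Delta=1$ gives back the classification of
\cite{egg}.
\end{description}

\medskip\noindent{\bf Exceptional solutions}\medskip

We can now answer the question left open in \cite{bn}.

\begin{corollary}
Let $nk\ne\Delta$ and $K\in\cS_q(k)$. Suppose that
$\widehat K=\sum\alpha_d\widehat W_d$ with $\alpha_d$ in the centre of $U$. Unless
$V=1$ and $q=\Delta$, the tensor $K$ is a numerical combination of the
$W_d(X+c\tr X)$, for a single number $c$. If $V=1$ and $q=\Delta$, every solution
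has the supposed form, and the solutions form an infinite dimensional space.
\end{corollary}

\noindent\emph{Proof.}
The $W_d$ are independent over the invariant polynomials, because $v$ and $Xv$
are generically independent. Let $\mathcal W$ be the module that they span. It is
stable under the substitutions $X\mapsto X+c\tr X$. The top degree part of $K$
lies in $\mathcal W$ and solves the homogeneous equation (\ref{pde}). By (c), we
may look for such solutions at $k=0$.

An element of $\mathcal W$ maps $v^\Delta$ into
$S^\Delta\operatorname{span}(v,Xv)$. When $v$ is cyclic for $X$, the vectors $M_jv$
form a basis. So in case 1 only the $K_\mu$ with $\mu_1\le1$ can occur. In case 3,
take $X=\operatorname{diag}(0,1,2,0,\dots,0)$. The eigenvalue of an element of
$\mathcal W$ on $e_0^{\Delta-1}e_a$, for $a=0,1,2$, is affine in $a$. The
eigenvalue of $H_d$ is the complete symmetric polynomial $h_d(1,2,a)$, which is
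strictly convex for $d\ge2$. Thus $H_d\notin\mathcal W$ for $d\ge2$.

In cases 1 to 3 the top part of $K$ is therefore a multiple of $W_d(X+c\tr X)$,
with $c$ independent of $d$. Its Weyl ordering has the supposed form, so we can
subtract it and continue by induction. For $V=1$, the Cayley--Hamilton theorem
gives $\mathcal W=\cC$, and induction on the degree proves the last statement.
\hfill$\Box$

\medskip
For $V=1$, $\Delta=q=2$ and $k=-1$, the solutions of degree at most two are spanned
by $W_0,W_1,W_2$ and $4p_1W_1+4p_2-3p_1^2$. This accounts for the four parameters
found in \cite{bn}, although we obtain a factor $4$ in the term $p_1W_1$ which is
absent there.

\medskip\noindent{\bf Other Young diagrams}\medskip

Now let $(E,\pi)$ be any finite dimensional irreducible $gl(n)$-module. Its highest
weight $\lambda$ has complex entries with $\lambda_a-\lambda_{a+1}\in\mathbb Z_{\ge0}$,
so that it includes the parameter $k$. Let $w_\lambda$ be a highest vector and
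$w_\lambda^*$ the dual lowest vector of $E^*$. We use (\ref{JQ}) and (\ref{QQb})
with $\pi$ in place of $\rho_k$ and $\epsilon=1$. The constraint of type
$\mathcal A$ is
\[
Q(w_\lambda)^2=\Qb(w_\lambda^*)^2=0 .
\]
In other words, $R$ and $\overline R$ are generated by $w_\lambda\otimes w_\lambda$
and $w_\lambda^*\otimes w_\lambda^*$.

Cut $\{0,\dots,V\}$ into the maximal intervals on which $\lambda_a$ is constant.
Let $n_1,\dots,n_r$ be their lengths, and let $\Delta_i$ be the drop of $\lambda$
between intervals $i$ and $i+1$. Let $X_1,\dots,X_r$ be the corresponding diagonal
blocks of $X$. Put $\tau_i=\tr X_1+\dots+\tr X_i$. For $2\le j\le n_i$, let $c_{i,j}$
be the $j$-th elementary symmetric function of the eigenvalues of $X_i$. Finally,
put $\Lambda=\operatorname{diag}(\lambda_0,\dots,\lambda_V)$.

\begin{proposition}
The map $K\mapsto f=w_\lambda^*(Kw_\lambda)$ is a linear bijection from the
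consistent $K$ onto the polynomials $f$ in the $\tau_i$ and $c_{i,j}$ such that
\begin{enumerate}
\item for each $i<r$, the total degree of $f$ in $\tau_i$, the $c_{i,j}$ and the
$c_{i+1,j}$ is at most $\Delta_i$;
\item $\partial_\Lambda f=0$.
\end{enumerate}
If $\tr\Lambda\ne0$, these $f$ are obtained by taking any polynomial which satisfies
the first condition and does not involve $\tau_r$, and evaluating it at
$X-(\tr X/\tr\Lambda)\Lambda$.
\end{proposition}

For $\tr\Lambda\ne0$, a rectangular diagram with $\Delta$ columns and fewer than
$n$ rows thus has $\binom{V+\Delta}{\Delta}$ parameters, whatever its height. A
weight with distinct entries has $\prod_i(\Delta_i+1)$ parameters.

\section{Proof of proposition 2}

We take $k=0$ until the last step, and put $\ell=\Delta-q$.

\medskip\noindent{\bf The equation and its dual form}\medskip

Apply (\ref{pde}) to $(u\otimes v-v\otimes u)^q(v\otimes v)^\ell$, and evaluate the
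second factor at a covector $\xi$. These evaluations span $E^*$. By density we may
assume $\xi(v)\ne0$. Adding a multiple of $v$ to $u$ does not change the tensor, so
we may also assume $\xi(u)=0$. After division by $\xi(v)^{\Delta-1}$, we find that
(\ref{pde}) is equivalent to
\begin{equation}\label{basic}
\Delta\,(\partial_{v\xi}K)\,u^qv^\ell=q\,(\partial_{u\xi}K)\,u^{q-1}v^{\ell+1}
\qquad\text{whenever }\xi(u)=0 .
\end{equation}

Let $Y$ be the matrix of commuting derivatives defined by $\tr AY=\partial_A$, so
that $\xi(Yv)=\partial_{v\xi}$. For a polynomial $g=\sum g_\alpha Y^\alpha$ in the
entries of $Y$, with coefficients in $E$ or $\End E$, put
$K*g=\sum(Y^\alpha K)g_\alpha$. We write $g\equiv0$ if $K*g=0$ for all $K\in\cS_q$.
Such a congruence can be multiplied by scalar polynomials in $Y$. If it holds
identically in some vectors, we can therefore differentiate with respect to them
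and substitute for them vectors depending polynomially on $Y$.

In congruences, the symbols $p_j,m_j,t_i$ always have argument $Y$. The elements
$a\in\cC$ with $a\equiv0$ form a homogeneous ideal $\cI$, since
$K*(ab)=(K*a)*b$. The pairing $\tr(K*a)(0)$ on $\cC$ is perfect in each degree,
because it is the restriction to invariants of a perfect invariant pairing. Hence,
in each degree $d$,
\begin{equation}\label{bound}
\dim(\cS_q)_d\le\dim(\cC/\cI)_d .
\end{equation}

\medskip\noindent{\bf The case $q=0$}\medskip

Equation (\ref{basic}) says that $K(X+v\xi)v^\Delta=K(X)v^\Delta$. Cramer's rule
gives $\adj(A+v\xi)v=\adj(A)v$, so every $K_\mu$ is a solution. If $v$ is cyclic
for $X$, the $M_jv$ form a basis of $\C^n$. Hence the $K_\mu$ are independent.

Conversely, we have $\xi(Yv)v^\Delta\equiv0$. Differentiate in $v$ along
$Y^{j-1}e_a$, put $\xi=e^a$, and sum over $a$. This gives
\begin{equation}\label{rel0}
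p_j+\Delta m_j\equiv0\qquad(j\ge1),
\end{equation}
or equivalently $\det(\one-\zeta Y)\equiv\sum_jh_j(t_1,\dots,t_\Delta)\zeta^j$.
Apply $\tr+\rho$ to the Cayley--Hamilton identity for $Y$. By (\ref{rel0}), only
$\nu\det Y\equiv0$ remains. Thus $h_j(t)\equiv0$ for $j>V$.

By (\ref{rel0}), the quotient $\cC/\cI$ is spanned by the Schur polynomials
$s_\mu(t_1,\dots,t_\Delta)$. Those with $\mu_1>V$ vanish, by the Jacobi--Trudi
formula. So $\dim\cC/\cI\le\binom{V+\Delta}{\Delta}$, and the $K_\mu$ form a basis.

\medskip\noindent{\bf The case $0<q<\Delta$}\medskip

Let $\cN\subset gl(n)\otimes E$ be the submodule spanned by
\begin{equation}\label{gen}
\Delta\,v\xi\otimes u^qv^\ell-q\,u\xi\otimes u^{q-1}v^{\ell+1},\qquad\xi(u)=0 .
\end{equation}
The surjection $A\otimes w\mapsto L_q(A)w$ kills $\cN$, because
$\Delta(\ell+\beta_q)=q(\ell+1)$. This shows that $L_q\in\cS_q$, also for $q=0$ and
$q=\Delta$. We claim that $\cN$ is the whole kernel when $0<q<\Delta$.

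By Pieri's rule, $gl(n)\otimes E=E\oplus E\oplus E_1\oplus E_2\oplus E_3$. The
highest weights of $E_1,E_2,E_3$ are
\[
(\Delta+1,0,\dots,0,-1),\qquad(\Delta,1,0,\dots,0,-1),\qquad(\Delta-1,1,0,\dots,0),
\]
and $E_2$ is absent if $n=2$.
\begin{itemize}
\item The choice $u=v=e_0$, $\xi=e^V$ gives $\ell\,e_{0V}\otimes e_0^\Delta$. So
$E_1\subset\cN$.
\item For $n\ge3$, take $u=e_0$, $v=e_0+\zeta e_1$, $\xi=e^V$. The coefficient of
$\zeta$ is
\[
\Delta\,e_{1V}\otimes e_0^\Delta+(\ell^2-q)\,e_{0V}\otimes e_0^{\Delta-1}e_1 .
\]
The module $E_1$ contains
$e_{1V}\otimes e_0^\Delta+\Delta\,e_{0V}\otimes e_0^{\Delta-1}e_1$. Since
$\ell^2-q\ne\Delta^2$, these two vectors span their weight space. So
$E_2\subset\cN$.
\item Take $u=e_0$, $v=e_1$, $\xi=e^1$. Contraction of the covector with $E$ maps
(\ref{gen}) to
\[
\Delta\ell\,v\otimes u^qv^{\ell-1}-q(\ell+1)\,u\otimes u^{q-1}v^\ell
\ \in\ \C^n\otimes S^{\Delta-1}\C^n=E\oplus E_3 .
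\]
The coefficients have opposite signs, so this tensor is not symmetric. Hence
$E_3\subset\cN$.
\item The map $A\otimes w\mapsto(\tr A)w$ sends the same element to
$\Delta u^qv^\ell\ne0$. So $\cN$ contains a copy of $E$.
\end{itemize}
This proves the claim. For $K\in\cS_q$ we therefore have
$\partial_AK=\Phi(X)L_q(A)$, with a unique $\Phi\in\cC$.

Fix $X$ and put $\varphi(B)=\partial_B\Phi$. The symmetry of second derivatives gives
\begin{equation}\label{sym}
\varphi(B)L_q(A)=\varphi(A)L_q(B).
\end{equation}
Let $T_i$ be an orthonormal basis of $sl(n)$ for the trace form. For $B\in sl(n)$,
the tensor $\sum[T_i,B]\otimes T_i$ is antisymmetric, so
$\sum\varphi([T_i,B])\rho(T_i)=0$. Thus the map $B\otimes w\mapsto\varphi(B)w$
vanishes on the image of the operator $\sum\operatorname{ad}T_i\otimes\rho(T_i)$ on
$sl(n)\otimes E$. The quadratic Casimir operator has the value
$\sum_a\mu_a(\mu_a+V-2a)$ on the module of highest weight $\mu$. It follows that our
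operator has the eigenvalues $\Delta,-1,-\nu,-n$ on $E_1,E_2,E_3,E$. It is
invertible, so $\varphi$ vanishes on $sl(n)$.

Now (\ref{sym}) gives $\varphi(\one)\rho(A)=0$ for all traceless $A$, and hence
$\varphi(\one)=0$. So $\Phi$ is constant, and it is scalar by Schur's lemma. Thus
$K$ is a combination of $1$ and $L_q$.

\medskip\noindent{\bf The case $q=\Delta$: construction of solutions}\medskip

Equation (\ref{basic}) reads
$(\partial_{v\xi}K)u^\Delta=(\partial_{u\xi}K)u^{\Delta-1}v$ for $\xi(u)=0$. For the
series (\ref{H}), we use $\partial_AG=\zeta GAG$ and find that both sides equal
\[
\zeta\,(\det G)\,(Gu)^{\Delta-1}\bigl(\xi(Gv)\,Gu+\Delta\,\xi(Gu)\,Gv\bigr).
\]
For $Ku^\Delta=(\widetilde Xu+\zeta u)^\Delta$, both sides equal
$\xi(v)\,u\,(\widetilde Xu+\zeta u)^{\Delta-1}$. Hence all $H_d$ and
$\widetilde W_d$ are solutions.

For $X=\operatorname{diag}(x,1,0,\dots,0)$, the eigenvalues of $H_d$ and
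$\Delta^d\widetilde W_d$ on $e_0^\Delta$ are $1+(\Delta+1)x+O(x^2)$ and
$1+d(\Delta+1)x+O(x^2)$. So these two tensors are independent for $2\le d\le\Delta$.

If $V=1$, then $R_\Delta$ is spanned by one non degenerate $sl(2)$-invariant tensor.
Moving $\rho(\sigma_i)$ to the first factor turns (\ref{pde}) into
\[
\Delta\,\partial K/\partial y_0=\mathcal DK .
\]
Since $\mathcal D$ lowers degrees, each covariant initial value at $y_0=0$ extends
to a unique polynomial solution, which is covariant. At $y_0=0$ we have
$t_i^2=\vec y\cdot\vec y$, so the tensors
$(\vec y\cdot\vec y)^mW_d(\vec y\cdot\vec\sigma)$ form a basis of the initial
values. This proves case 4 of (a).

\medskip\noindent{\bf The case $q=\Delta$: completeness}\medskip

Regard $g=\xi(Yv)u^\Delta-\xi(Yu)u^{\Delta-1}v$ as a polynomial in $u,v,\xi$ with
values in the vector space of congruence classes. It vanishes on the irreducible
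quadric $\xi(u)=0$. Hence $g\equiv\xi(u)h(u,v)$, where $h$ has degree $\Delta-1$ in
$u$ and degree one in $v$.

Putting $v=u$ gives $h(u,u)\equiv0$. Applying
$\sum_a\partial^2/\partial v_a\partial\xi_a$ then gives $m_1\equiv p_1$. We write
$s=p_1$. The polarised form of this relation is
\[
(\Delta-1)u^{\Delta-2}(Yu)v+u^{\Delta-1}Yv\equiv\Delta s\,u^{\Delta-1}v .
\]
Apply $\sum_a\partial^2/\partial u_a\partial\xi_a$ to $g\equiv\xi(u)h$ and use the
last formula. The result is $(\nu-1)h\equiv(\Delta+1)u^{\Delta-1}(Y-s)v$. Thus, for
all $u,v,\xi$,
\begin{equation}\label{free}
\xi(Yv)u^\Delta-\xi(Yu)u^{\Delta-1}v\equiv\gamma\,\xi(u)\,u^{\Delta-1}(Y-s)v,
\qquad\gamma=\frac{\Delta+1}{\nu-1}.
\end{equation}

For $j\ge1$, put $z_j=m_j-sm_{j-1}$ and $b_j=(\nu-1)m_j+z_j$, and let $z=z_2$.
In (\ref{free}), take $v=Y^{j-1}e_a$ and $\xi=e^a$, and sum over $a$. We get
$p_j-m_j\equiv\gamma z_j$, that is,
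\begin{equation}\label{rel1}
p_j+\Delta m_j\equiv\gamma b_j\qquad(j\ge1).
\end{equation}
Next, differentiate (\ref{free}) in $u$ along $Y^ie_a$, take $\xi=e^a$, sum over
$a$, and then put $v=Y^ju$. By (\ref{mm}),
\[
(\Delta+1)m_{i+j+1}-(p_{i+1}+\Delta m_{i+1})m_j
\equiv\gamma\bigl((p_i+\Delta m_i)z_{j+1}-z_{i+j+1}\bigr).
\]
With (\ref{rel1}), this becomes
\begin{equation}\label{rel2}
b_{i+j+1}\equiv b_{i+1}m_j+\gamma\,b_iz_{j+1}\qquad(i\ge1,\ j\ge0).
\end{equation}
Here $b_1\equiv(\nu-1)s$ and $b_2\equiv(\nu-1)s^2+\nu z$. For $i=1$ we obtain the
recurrence
\begin{equation}\label{rec}
\nu\,m_{j+2}\equiv(\Delta+2)\,s\,m_{j+1}+\bigl(\nu z+(V-1)s^2\bigr)m_j,
\qquad m_0=1,\quad m_1\equiv s .
\end{equation}
So $\cC/\cI$ is generated by $s$ and $z$, which have degrees $1$ and $2$. We now
find two relations between them.

First, (\ref{rec}) gives $\nu z_3\equiv(\Delta+2)sz$, and (\ref{rel2}) gives
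$b_3\equiv sb_2+(\Delta+1)sz$. Comparing (\ref{rel2}) for $(i,j)=(1,2)$ and $(2,1)$
yields $(1-\gamma)b_2z\equiv(\Delta+1)s(sz-z_3)$. Since $1-\gamma=(V-1)/(\nu-1)$,
this is
\begin{equation}\label{quartic}
(V-1)\,z\,\bigl(\nu^2z+V(\nu-1)s^2\bigr)\equiv0 .
\end{equation}

Second, let $m_j(s,z)$ be the polynomials defined by (\ref{rec}), and let $F(s,z)$
be the coefficient of $\zeta^{\Delta+1}$ in
\begin{equation}\label{series}
\exp\Bigl(\Delta\sum_{j\ge1}(-1)^{j-1}m_j(s,z)\,\zeta^j/j\Bigr).
\end{equation}
This series is congruent to $\prod_{i=1}^\Delta(1+\zeta t_i)$, so $F\equiv0$. For
$z=0$ the recurrence gives $m_j=s^j$, and the series is $(1+s\zeta)^\Delta$. Hence
$z$ divides $F$. At the point $(s,z)=(\nu,-V(\nu-1))$, the recurrence gives
$\Delta m_j=(\nu-1)(\Delta+1)^j-V$. There the series is
\[
\frac{(1+(\Delta+1)\zeta)^{V+\Delta}}{(1+\zeta)^V}
=\sum_i\binom{V+\Delta}{i}\Delta^i\zeta^i(1+\zeta)^{\Delta-i}.
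\]
Only the term $i=\Delta+1$ contributes to $F$, so at this point
$F=\binom{V+\Delta}{\Delta+1}\Delta^{\Delta+1}\ne0$.

Let $V\ge2$. The last factor of (\ref{quartic}) vanishes at the same point. Reducing
$F$ by (\ref{quartic}) therefore gives a non zero multiple of $zs^{\Delta-1}$, and
so $zs^{\Delta-1}\equiv0$. Thus $\cC/\cI$ is spanned by the $s^d$ with $d\ge0$ and
the $zs^{d-2}$ with $2\le d\le\Delta$. By (\ref{bound}), the solutions constructed
above form a basis. This completes the proof of (a).

\medskip\noindent{\bf Two vanishing components}\medskip

By (a), the degree one part of $\cS_q$ is always $\C L_q$. These lines are distinct,
since $\beta_q$ increases strictly with $q$. This proves (b) if $q$ or $q'$ lies
strictly between $0$ and $\Delta$.

On $\cS_0\cap\cS_\Delta$, both (\ref{rel0}) and (\ref{rel1}) hold. So
$\nu m_j\equiv sm_{j-1}$ for all $j\ge1$. As $m_1\equiv s$, we get $s\equiv0$, and
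then $m_j\equiv p_j\equiv0$ for all $j\ge1$. The bound (\ref{bound}), applied to the
intersection, leaves only the constants.

\medskip\noindent{\bf Dependence on $k$}\medskip

The operator in (\ref{pde}) is the operator for $k=0$ minus
$k\,\partial_\one K\otimes1$. Put $K(X)=K'(X+c\tr X)$. By the chain rule, we obtain
the operator for $k=0$ applied to $K'$, plus
\[
\bigl(c\Delta-k(1+nc)\bigr)\,\partial_\one K'\otimes1 .
\]
For $c=k/(\Delta-nk)$ this term vanishes. The substitution is invertible because
$1+nc\ne0$. This proves (c).

If $nk=\Delta$, then $\rho_k(\one)=0$, and (\ref{pde}) involves only derivatives in
traceless directions. Write $K=\sum(\tr X)^jK_j$ with $\partial_\one K_j=0$. Then
$K$ is a solution exactly when every $K_j$ is one, and for the $K_j$ the equation
does not depend on $k$. So $\cS_q(k)=\C[\tr X]\otimes\cZ_q$.

The definitions give
\begin{gather*}
\partial_\one M_j=-(n-j)M_{j-1},\qquad\partial_\one L_q=\Delta+n\beta_q,\\
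\partial_\one H_d=(\nu+d-1)H_{d-1},\qquad
\partial_\one\widetilde W_d=\frac{d\nu}{\Delta}\widetilde W_{d-1},\qquad
H_1=\Delta\widetilde W_1 .
\end{gather*}
The first formula identifies $\partial_\one$ on the span of the $M_j$ with the
raising operator of $S^V\C^2$. Cases 1 to 3 of (d) follow.

In case 4, the algebra $\cC/\cI$ is a quotient of $\C[s,z]/(F)$, and $F\ne0$. The
Hilbert series of $\C[s,z]/(F)$ is $(1+\zeta+\dots+\zeta^\Delta)/(1-\zeta^2)$, which
is also that of $\cS_\Delta$. So $\cS_\Delta$ is its graded dual. Since
$\partial_\one$ is dual to multiplication by $s$, the space $\cZ_\Delta$ is dual to
$\C[z]/(F(0,z))$. For $s=0$ the series (\ref{series}) is $(1-z\zeta^2)^{\Delta/2}$.
Hence $F(0,z)$ is zero for even $\Delta$, and is a non zero multiple of
$z^{(\Delta+1)/2}$ for odd $\Delta$. This completes the proof.\hfill$\Box$

\section{Proof of proposition 3}

The proof of Proposition~1 applies to the present $E$, apart from its last two
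sentences. Consistency therefore means that $K$ is covariant and that both $K(X)$
and $K(X^t)^t$ satisfy
\begin{equation}\label{hw}
\sum_{a,b}(\partial_{e_{ba}}K)w_\lambda\otimes\pi(e_{ab})w_\lambda=0 .
\end{equation}
We use the following theorem of Parthasarathy, Ranga Rao and Varadarajan
\cite{prv}. For a rational $GL(n)$-module $M$, evaluation at
$w_\lambda\otimes w_\lambda^*$ identifies
$\operatorname{Hom}_{gl(n)}(E\otimes E^*,M)$ with the zero weight vectors of $M$
which are killed by all the powers $e_{a,a+1}^{\lambda_a-\lambda_{a+1}+1}$. Thus
covariant tensors $K$ correspond bijectively to polynomials $f$ of weight zero
such that, for all $a$ and $X$,
\begin{equation}\label{deg}
\deg_\zeta f(gXg^{-1})\le\lambda_a-\lambda_{a+1},\qquad g=\one+\zeta e_{a,a+1}.
\end{equation}

\medskip\noindent{\bf Reduction to the diagonal blocks}\medskip

Let $\mathfrak n$ be the space of strictly upper block triangular matrices. For
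$a\ne b$, the vector $\pi(e_{ab})w_\lambda$ is non zero exactly when
$e_{ba}\in\mathfrak n$. These vectors have distinct weights, all different from
$\lambda$. So (\ref{hw}) says that $K(X)w_\lambda$ is invariant under translations
by $\C\Lambda+\mathfrak n$.

This implies the same invariance for $f$. The converse also holds. Indeed, an upper
unitriangular $g$ normalises $\C\Lambda+\mathfrak n$, we have
$f(gXg^{-1})=w_\lambda^*(gK(X)w_\lambda)$, and the forms $w_\lambda^*\circ g$ span
$E^*$.

A monomial of weight zero which contains an entry below the diagonal blocks also
contains one above them. So invariance under $\mathfrak n$ means that $f$ depends
only on $X_1,\dots,X_r$. The conditions (\ref{deg}) inside the blocks then say that
$f$ is invariant under $\prod GL(n_i)$. Equivalently, $f$ is a polynomial in the
independent variables $\tau_i,c_{i,j}$. In particular $f(X^t)=f(X)$. Hence
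$K(X^t)^t=K(X)$, and the condition on the $\Qb$'s adds nothing.

\medskip\noindent{\bf The degree conditions}\medskip

It remains to impose (\ref{deg}) when $a$ is the last index of block $i<r$. Put
$u=e_a$ and $\eta=e^{a+1}$, and let $Z$ be the block $(i+1,i)$ of $X$. Conjugation by
$\one+\zeta u\eta$ changes only two diagonal blocks:
\[
X_i\mapsto X_i+\zeta\,u\xi,\qquad X_{i+1}\mapsto X_{i+1}-\zeta\,v\eta,
\qquad\xi=\eta Z,\quad v=Zu .
\]
The only constraint on $\xi$ and $v$ is $\xi(u)=\eta(v)$. We have
\[
\det(x-X_i-\zeta u\xi)=\det(x-X_i)-\zeta\,\xi\bigl(\adj(x-X_i)u\bigr).
\]
Every monic polynomial of degree $n_i$ is the characteristic polynomial of some
$X_i$ for which $u$ is cyclic. For such an $X_i$, the expression
$\xi(\adj(x-X_i)u)$ is an arbitrary polynomial of degree less than $n_i$, and its
coefficient of $x^{n_i-1}$ is $\xi(u)$. The same holds for $X_{i+1}$, with $\eta$
cyclic.

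Thus the variables $\tau_i,c_{i,j},c_{i+1,j}$ move along a straight line, with
arbitrary starting point and arbitrary velocity, while all the other variables
stay fixed. Condition (\ref{deg}) is therefore the first condition of the
proposition. These lines preserve $\tr X$. So the degree conditions are preserved
by the projection $X\mapsto X-(\tr X/\tr\Lambda)\Lambda$, which gives the last
statement.\hfill$\Box$

\section{Summary and Conclusions}

We have determined all consistent algebras (\ref{JQ})--(\ref{QQ}), with no
restriction on the form or the degree of the bracket of $Q$ with $\Qb$. Apart from
the degenerate value $k=\Delta/n$, which was treated separately, a non linear
bracket is compatible with a quadratic constraint only for the diagrams $(2\Delta)$
and $(\Delta,\Delta)$ singled out by Brihaye and Nuyts. The first diagram carries
$\binom{V+\Delta}{\Delta}$ parameters and the second infinitely many. Casimir
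dependent coefficients in their ansatz give solutions beyond a shift of the $J$'s
exactly when $V=1$ and the diagram is $(\Delta,\Delta)$.

For odd generators in an arbitrary irreducible representation, we have classified
the algebras of type $\mathcal A$. The other components of $E\otimes E$ for such
representations, and constraints of degree higher than two in the $Q$'s, are not
treated here.

\end{document}
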